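\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\D}{\mathbf D}
\newcommand{\HH}{\mathrm H}
\newcommand{\Mus}{Musta\c{t}\u{a}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\negs}{neg}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Effective Bounds for\\
Local Cohomology With Monomial Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives an elementary proof of the theorem of Eisenbud, \Mus\ and
Stillman [2000] that reduces local cohomology with monomial supports, one
degree at a time, to a single Ext module. The same proof covers sheaf
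cohomology on toric varieties. We refer to their paper as EMS and use the
numbering of its arXiv version.

Let $S=k[x_1,\dots,x_n]$, where $k$ is a field, and let $B$ be the ideal
generated by square-free monomials $m_1,\dots,m_r$. For $\ell\ge0$ put
$B^{[\ell]}=(m_1^\ell,\dots,m_r^\ell)$. These ideals are cofinal with the
powers of $B$, so that
\[
\HH^i_B(P)=\varinjlim_\ell\ \Ext^i(S/B^{[\ell]},P).
\]
Grade $S$ by an abelian group $\D$ by means of an exact sequence
\[
0\longrightarrow\Z^d\xrightarrow{\ \rho\ }\Z^n
\xrightarrow{\ \phi\ }\D\longrightarrow0,
\]
and write $M=\ker\phi$. Given a $\D$-graded module $P$ and a degree
$\delta\in\D$, one wants to know how large $\ell$ must be for the natural map
\[
\theta^i(P):\ \Ext^i(S/B^{[\ell]},P)_\delta\longrightarrow\HH^i_B(P)_\delta
\]
to be bijective.

The answer is expressed through the $\Z^n$-grading of $\HH^i_B(S)$. For
$p\in\Z^n$ let $\negs(p)=\{j\mid p_j<0\}$ and $\|p\|=\max_j|p_j|$. Set
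\begin{align*}
\Sigma_i&=\{\negs(p)\mid \HH^i_B(S)_p\ne0\},\\
f_i(\delta)&=\sup\bigl(\{0\}\cup
 \{-p_j\mid \phi(p)=\delta,\ \negs(p)\in\Sigma_i,\ 1\le j\le n\}\bigr),\\
C_I&=\{y\in\R^n\mid y_j\le0\text{ for }j\in I,\ y_j\ge0\text{ for }j\notin I\}.
\end{align*}
Let $Q_t$ be the largest absolute value of a $t\times t$ minor of $\rho$, with
$Q_0=1$, and let $q_d$ be the smallest absolute value of a nonzero
$d\times d$ minor.

\begin{theorem}\label{main}
Let $i,\ell\ge0$ and $\delta\in\D$.
\begin{itemize}
\item[(a)] For $p\in\Z^n$ the space $\HH^i_B(S)_p$ is finite dimensional, and
it is determined up to canonical isomorphism by $\negs(p)$. The map
$\theta^i(S)$ is injective. It is bijective if and only if
$\ell\ge f_i(\delta)$.

\item[(b)] All $\D$-graded components of $\HH^i_B(S)$ are finite dimensional
if and only if $M\cap C_I=0$ for all $I\in\Sigma_i$. In that case $f_i$ takes
finite values, and if $d\ge1$ and $\phi(p)=\delta$, then
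\[
f_i(\delta)\le\Bigl\lfloor\frac{(d+1)^2}{2}\Bigr\rfloor\,
\frac{\|p\|\,Q_1Q_{d-1}}{q_d}.
\]

\item[(c)] Let $P$ be a $\D$-graded module with a graded free resolution
$F_\bullet$, where $F_j=\bigoplus_\alpha S(-\alpha)^{\beta_{j,\alpha}}$. Then
$\theta^i(P)$ is
\[
\begin{array}{lll}
\text{surjective if}&\ell\ge f_{i+j}(\delta-\alpha)
 &\text{whenever }j\ge0\text{ and }\beta_{j,\alpha}\ne0;\\[2pt]
\text{injective if}&\ell\ge f_{i+j-1}(\delta-\alpha)
 &\text{whenever }j\ge1\text{ and }\beta_{j,\alpha}\ne0.
\end{array}
\]
\end{itemize}
\end{theorem}

We will see that $f_t=0$ for $t>r$. Thus, if $P$ is finitely generated and the
criterion in (b) holds for every $i$, then finitely many explicit inequalities
on $\ell$ make $\theta^i(P)$ bijective.

Part (a) contains Theorem 1.1 and the exact bound of Proposition 3.1 of EMS.
Part (b) is their finiteness criterion together with their Corollary 3.3. They
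state the estimate with the constant $d^2$. Ours is at most $d^2$ for $d\ge2$,
and for $d=1$ the constant $d^2$ is too small (Example~\ref{line}). The two
halves of (c) together give their Proposition 4.1, since by (a) any functions
allowed there are at least as large as our $f_i$. Part (c) assumes no
finiteness of $P$ or of the grading.

In EMS the case $P=S$ rests on a computation with the \v Cech complex and on a
theorem quoted from \Mus\ [2000]. The general case is then obtained, in the
manner of Smith [2000], by forming four hypercohomology spectral sequences,
collapsing two and comparing the other two. The results are restated by Herzog
and Karp [2006] and, for divisors, by Schenck [2010]; see Groh and Zach [2026]
for a recent use of Ext modules in such computations. We know of no simpler
proof of the bound for modules in the literature.

The main simplification here is that (c) follows from (a) by two applications
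of the four lemma to one diagram. No spectral sequence or double complex is
needed, and one sees which inequalities give surjectivity and which give
injectivity. Moreover, all of (a), including the theorem that EMS quote, is
read off from one test for divisibility of monomials.

The ingredients have the following sources. Section 1 rearranges the argument
with Taylor resolutions in \Mus\ [2000]; see also Lyubeznik [1984] for the
injectivity, and Miller [2000] for the passage from free resolutions to
\v Cech complexes. Section 2 keeps from EMS the idea of estimating the vertices
of a polytope, but uses a different determinant. Induction along syzygies, used
in Section 3, is a standard way to prove that cohomology vanishes. For such
vanishing statements in the multigraded setting see Maclagan and Smith
[2004, \S7] and, by spectral sequences, Botbol and Chardin [2017]. Here the
induction is applied to the map $\theta^i$ itself. Section 4 treats toric
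varieties and Section 5 gives two examples.

\section{The graded pieces of $\HH^i_B(S)$}

We begin by placing the complexes that compute the various Ext modules inside
one another. For $J\subset\{1,\dots,r\}$ let $m_J$ be the least common multiple
of the $m_a$ with $a\in J$, so that $m_\emptyset=1$. Let $G_\ell$ be the Taylor
complex, whose $i$th term is
\[
\bigoplus_{|J|=i}m_J^{\ell}S
\]
and whose differential is given by the inclusions of ideals
$m_J^\ell S\subset m_{J\setminus\{a\}}^\ell S$ with the simplicial signs. In a
degree $q\ge0$ of $\Z^n$ it is the augmented chain complex of the simplex with
vertex set $\{a\mid m_a^\ell\text{ divides }x^q\}$. This is exact unless the
vertex set is empty, that is, unless $x^q\notin B^{[\ell]}$. Hence $G_\ell$ is
a free resolution of $S/B^{[\ell]}$. The inclusion $G_{\ell+1}\subset G_\ell$
lifts the surjection $S/B^{[\ell+1]}\to S/B^{[\ell]}$.

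Identify $\Hom(m_J^\ell S,S)$ with the submodule $m_J^{-\ell}S$ of the Laurent
polynomial ring. The complexes $T_\ell=\Hom(G_\ell,S)$ then form an increasing
chain, whose union we call $T$:
\[
T_\ell^i=\bigoplus_{|J|=i}m_J^{-\ell}S\ \subset\
T^i=\bigoplus_{|J|=i}S[m_J^{-1}].
\]
We have $\Hom(G_\ell,P)=T_\ell\otimes P$, and direct limits commute with tensor
products and cohomology. So $\theta^i(P)$ is the map
\begin{equation}\label{model}
\HH^i(T_\ell\otimes P)_\delta\longrightarrow\HH^i(T\otimes P)_\delta
\end{equation}
induced by this inclusion. In particular, its source and target vanish for
$i>r$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\supp m_J=\{j\mid x_j\text{ divides }m_J\}$. Because $m_J$ is
square-free,
\begin{equation}\label{test}
x^p\in m_J^{-\ell}S\quad\Longleftrightarrow\quad
\negs(p)\subset\supp m_J\ \text{ and }\ p\ge(-\ell,\dots,-\ell).
\end{equation}
Thus the degree $p$ part of $T$ has a basis indexed by the sets $J$ with
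$\negs(p)\subset\supp m_J$, and its differential is given by the simplicial
signs. This finite complex depends only on $\negs(p)$, which proves the first
assertion.

The last condition in \eqref{test} does not involve $J$. So in degree $p$ the
subcomplex $T_\ell$ is all of $T$ if $p\ge(-\ell,\dots,-\ell)$, and is zero
otherwise. Therefore $\theta^i(S)$ is the inclusion
\[
\bigoplus_{\substack{\phi(p)=\delta\\ p\ge(-\ell,\dots,-\ell)}}\HH^i_B(S)_p
\ \subset\ \bigoplus_{\phi(p)=\delta}\HH^i_B(S)_p .
\]
The nonzero summands on the right are those with $\negs(p)\in\Sigma_i$. They
all occur on the left exactly when $\ell\ge f_i(\delta)$.
\end{proof}

\section{Finiteness, and bounding $f_i(\delta)$}

One lemma gives both the finiteness and the estimate in (b). We use the basic
fact that a nonempty polyhedron $\{u\in\R^d\mid Lu\le b\}$ for which $Lu\le0$
forces $u=0$ is the convex hull of its vertices, and that at each vertex $d$
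linearly independent constraints hold with equality (Schrijver [1986],
Chapter 8).

\begin{lemma}\label{vertex}
Suppose that $d\ge1$ and $M\cap C_I=0$, and let $p\in\Z^n$. Every coordinate of
every point of $(p+\rho\R^d)\cap C_I$ has absolute value at most
$\lfloor(d+1)^2/2\rfloor\,\|p\|\,Q_1Q_{d-1}/q_d$.
\end{lemma}

\begin{proof}
The rational cone $\{u\in\R^d\mid\rho u\in C_I\}$ contains no nonzero lattice
point, so it is zero. Hence it is enough to consider a vertex $y=p+\rho u$.
There is a set $A$ of $d$ indices such that $y_a=0$ for $a\in A$ and the rows
of $\rho$ indexed by $A$ form an invertible matrix $\rho_A$. For $j\notin A$,
let $W$ be the square matrix formed by the rows of $(\rho\mid p)$ indexed by
$A\cup\{j\}$. Replacing the column $p$ by $y$ does not change its determinant,
so
\[
|\det W|=|y_j|\,|\det\rho_A|\ge|y_j|\,q_d .
\]
Let $v$ be the first column of $\rho$. Laplace expansion along the first and
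last columns of $W$ gives
\[
|\det W|\le Q_{d-1}\sum_{a<b}|v_ap_b-v_bp_a|,\qquad a,b\in A\cup\{j\}.
\]
The sum is convex in each variable separately, so to bound it we may suppose
that every $v_a$ is $\pm Q_1$ and every $p_a$ is $\pm\|p\|$. A term is then
$2Q_1\|p\|$ if $v_ap_a$ and $v_bp_b$ have opposite signs, and is zero
otherwise. At most $\lfloor(d+1)^2/4\rfloor$ pairs have opposite signs, and the
bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By (a), the space $\HH^i_B(S)_{\phi(p)}$ is finite dimensional if and only if
there are only finitely many $q\in p+M$ with $\negs(q)\in\Sigma_i$. This is
automatic for $d=0$, so let $d\ge1$. If the criterion holds, then
Lemma~\ref{vertex} bounds the coordinates of all these $q$, because
$q\in C_{\negs(q)}$. This gives the finiteness and the estimate. Conversely,
suppose that $I=\negs(q)\in\Sigma_i$ and $0\ne w\in M\cap C_I$. The infinitely
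many points $q+tw$, for $t=0,1,2,\dots$, all lie in $q+M$ and satisfy
$\negs(q+tw)=I$.
\end{proof}

\section{From $\HH^i_B(S)_\delta$ to $\HH^i_B(P)_\delta$}

Recall the four lemma. Suppose that $(h_1,h_2,h_3,h_4)$ is a map between exact
sequences of four terms, with $h_1$ surjective and $h_4$ injective. If $h_3$ is
surjective then so is $h_2$, and if $h_2$ is injective then so is $h_3$.

\begin{proof}[Proof of Theorem \ref{main}(c)]
The map \eqref{model} commutes with direct sums. By (a), therefore,
$\theta^t(F_j)$ is always injective, and it is surjective when
$\ell\ge f_t(\delta-\alpha)$ for all $\alpha$ with $\beta_{j,\alpha}\ne0$. So
it suffices to prove the following for all $P$ and $F_\bullet$.
\begin{itemize}
\item[($\mathrm S_i$)] If $\theta^{i+j}(F_j)$ is surjective for all $j\ge0$,
then $\theta^i(P)$ is surjective.
\item[($\mathrm I_i$)] If $\theta^{i+j-1}(F_j)$ is surjective for all $j\ge1$,
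then $\theta^i(P)$ is injective.
\end{itemize}
Both hold for $i>r$, and we use descending induction on $i$. Let $K$ be the
kernel of $F_0\to P$. It has a free resolution with $j$th term $F_{j+1}$. The
terms of $T_\ell$ and $T$ are flat, so tensoring these complexes with
$0\to K\to F_0\to P\to0$ gives a commutative diagram with exact rows
\[
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccc}
E^i(K)&\to&E^i(F_0)&\to&E^i(P)&\to&E^{i+1}(K)&\to&E^{i+1}(F_0)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H^i(K)&\to&H^i(F_0)&\to&H^i(P)&\to&H^{i+1}(K)&\to&H^{i+1}(F_0),
\end{array}
\]
where $E^t$ and $H^t$ denote the source and target of $\theta^t$. The second
and fifth vertical maps are injective.

Under the hypothesis of ($\mathrm S_i$), the second map is surjective, and so
is the fourth, by ($\mathrm S_{i+1}$) for $K$. The four lemma for the last four
columns shows that $\theta^i(P)$ is surjective. This proves ($\mathrm S_i$) for
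all modules.

Under the hypothesis of ($\mathrm I_i$), the first map is surjective, by
($\mathrm S_i$) for $K$, and the fourth is injective, by ($\mathrm I_{i+1}$)
for $K$. The four lemma for the first four columns shows that $\theta^i(P)$ is
injective.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Sheaves on a toric variety}

Let $X$ be the toric variety of a fan whose $n$ edges span $\R^d$. Let the rows
of $\rho$ be the primitive vectors on the edges, and let
$\sigma_1,\dots,\sigma_r$ be the maximal cones. Following Cox [1995], take
$m_a$ to be the product of the variables whose edges are not in $\sigma_a$. For
$J\ne\emptyset$, the monomial $m_J$ is then the product of the variables whose
edges are not in $\sigma_J=\bigcap_{a\in J}\sigma_a$. A $\D$-graded module $P$
defines a quasicoherent sheaf $\widetilde P$, whose sections over the affine
open set $U_{\sigma_J}$ are $P[m_J^{-1}]_0$. Put
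\[
\HH^i_*(\widetilde P)=\bigoplus_{\delta\in\D}\HH^i(X,\widetilde{P(\delta)}).
\]
The next statement includes Theorem 2.4 and Corollary 4.2 of EMS.

\begin{corollary}
The module $\HH^i_*(\mathcal O_X)$ is $\Z^n$-graded. For all $i\ge0$,
Theorem~\ref{main} holds for the natural maps
\[
\Ext^i(B^{[\ell]},P)_\delta\longrightarrow\HH^i(X,\widetilde{P(\delta)}),
\]
with $\HH^i_*(\mathcal O_X)$ in place of $\HH^i_B(S)$ both in the statement and
in the definitions of $\Sigma_i$ and $f_i$.
\end{corollary}

\begin{proof}
Delete the term with $J=\emptyset$ from $G_\ell$, $T_\ell$ and $T$, and lower
the indices by one. Now $G_\ell$ resolves $B^{[\ell]}$, and
$(T\otimes P)_\delta$ is the \v Cech complex of $\widetilde{P(\delta)}$ for the
affine cover $\{U_{\sigma_a}\}$ of the separated scheme $X$. So \eqref{model}
becomes the map in the statement. The proofs of (a), (b) and (c) used only
\eqref{test} and the fact that $T_\ell$ and $T$ are bounded complexes of flat
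modules with the given differentials. They apply unchanged.
\end{proof}

When $X$ is complete, coherent sheaves have finite dimensional cohomology, so
the criterion in (b) is satisfied for every $i$.

\section{Examples}

The first example explains the change of constant in (b). The second shows that
both conditions in (c) can be exact.

\begin{example}\label{line}
For the projective line we have $B=(x_1,x_2)$ and $\rho=(1,-1)^{\mathsf T}$, so
that $d=Q_0=Q_1=q_1=1$ and $\Sigma_2=\{\{1,2\}\}$. Let $p=(-a,-a)$ with
$a\ge2$. The degrees in $p+M$ with both coordinates negative run from
$(-1,1-2a)$ to $(1-2a,-1)$, and hence $f_2(\phi(p))=2a-1$. The estimate in (b)
is $2a$. With the constant $d^2$ it would be $a$, which is too small.
\end{example}

\begin{example}
Let $S=k[x]$ with its usual grading, let $B=(x)$, and let $P=S/(x^a)$ with
$a\ge1$. Then $F_0=S$ and $F_1=S(-a)$. We have $f_1(\delta)=\max(0,-\delta)$,
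and the other $f_t$ vanish.

For $\delta=0$, the class of $1$ spans $\HH^0_B(P)_0$, and it lies in the image
of $\theta^0(P)$ exactly when $x^\ell$ kills it. So $\theta^0(P)$ is surjective
if and only if $\ell\ge a=f_1(\delta-a)$.

For $\delta=-1$ and $\ell\ge1$, the target of $\theta^1(P)$ is zero and its
source is $(P/x^\ell P)_{\ell-1}$. So $\theta^1(P)$ is injective if and only if
$\ell\ge a+1=f_1(\delta-a)$.
\end{example}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}

\item N.~Botbol, M.~Chardin: \emph{Castelnuovo Mumford regularity with respect
to multigraded ideals}, J. Algebra 474 (2017); arXiv:1107.2494.

\item D.~Cox: \emph{The homogeneous coordinate ring of a toric variety},
J. Algebraic Geom. 4 (1995), 17--50.

\item D.~Eisenbud, M.~\Mus, M.~Stillman: \emph{Cohomology on toric varieties
and local cohomology with monomial supports}, J. Symbolic Comput. 29 (2000),
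583--600; arXiv:math/0001159.

\item F.~Groh, M.~Zach: \emph{Computing $A$-resultants via direct images},
preprint, 2026; arXiv:2602.14657.

\item C.~Herzog, R.~Karp: \emph{Exceptional collections and D-branes probing
toric singularities}, J. High Energy Phys. (2006); arXiv:hep-th/0507175.

\item G.~Lyubeznik: \emph{On the local cohomology modules
$H^i_{\mathfrak a}(R)$ for ideals $\mathfrak a$ generated by monomials in an
$R$-sequence}, in Complete Intersections, Lecture Notes in Math. 1092,
Springer, 1984, 214--220.

\item D.~Maclagan, G.~Smith: \emph{Multigraded Castelnuovo--Mumford
regularity}, J. Reine Angew. Math. 571 (2004), 179--212; arXiv:math/0305214.

\item E.~Miller: \emph{The Alexander duality functors and local duality with
monomial support}, J. Algebra 231 (2000), 180--234.

\item M.~\Mus: \emph{Local cohomology at monomial ideals}, J. Symbolic Comput.
29 (2000); arXiv:math/0001153.

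\item H.~Schenck: \emph{Euler characteristic of coherent sheaves on simplicial
torics via the Stanley--Reisner ring}, J. Math. Phys. 51 (2010);
arXiv:1101.0353.

\item A.~Schrijver: \emph{Theory of Linear and Integer Programming}, Wiley,
1986.

\item G.~Smith: \emph{Computing global extension modules}, J. Symbolic Comput.
29 (2000); arXiv:math/9807170.

\end{list}

\end{document}
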